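\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}
\newcommand{\xb}{\overline{x}}
\title[The essential norm of the $\dbar$-Neumann operator]{The essential norm of the $\dbar$-Neumann operator on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
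We determine the essential norm of the $\dbar$-Neumann operator $N_q$ on every bounded convex domain in $\C^n$, in terms of affine rescalings of the domain at its boundary. The essential norm is comparable to $1/\Lambda_q$, where $\Lambda_q$ is the infimum of the Dirichlet eigenvalues of the $q$-dimensional affine varieties in the boundary. It equals $4/\Lambda_q$ when $q=n-1$. When $q\leq n-2$ the varieties do not determine it.
\end{abstract}
\maketitle

Let $\D$ be a bounded pseudoconvex domain in $\C^n$, $n\geq2$, with boundary $b\D$. For $1\leq q\leq n$ the operator $\Box_q=\dbar\dbar^*+\dbar^*\dbar$ has a bounded inverse $N_q$ on $L^2_{(0,q)}(\D)$, the $\dbar$-Neumann operator. We write $P_q$ for the orthogonal projection onto the $\dbar$-closed forms and put $S_q=\dbar^*N_q$. Thus $S_qf$ is the solution of least norm of $\dbar v=P_qf$. The book \cite{Straube} contains the basic theory.

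Fu and Straube \cite{FS98} proved that on a convex domain $N_q$ is compact exactly when $b\D$ contains no $q$-dimensional analytic variety. Zimmer \cite{Zimmer} extended this circle of results to domains with bounded intrinsic geometry. Some hypothesis is needed, since Wang, Yuan, and Zhang \cite{WYZ} recently found a smooth pseudoconvex domain in $\C^3$ that has a disc in its boundary and compact $N_1$.

The \textit{essential norm} $\|T\|_e$ of an operator $T$ is its distance from the compact operators, so $1/\|N_q\|_e$ is the bottom of the essential spectrum of $\Box_q$. \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS} bounded $\|N_q\|_e$ from below on convex domains, in terms of the diameter of $\D$ and the size of the varieties of largest dimension in $b\D$. The essential spectrum has been computed for polydiscs \cite{Fu} and studied on general products \cite{Berger}. We know of no improvement of the bounds in \cite{CS}, and of no matching upper bound.

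In this paper we compute $\|N_q\|_e$ for all bounded convex domains and all $q$, with no smoothness assumption. The formula is of the limit operator type that Su\'arez \cite{Suarez} and Hagger \cite{Hagger} obtained for Toeplitz operators on the ball and on symmetric domains. Affine rescalings, in the manner of Frankel \cite{Frankel}, take the place of automorphisms, and we localize with a partition of unity modeled on Yu's property A \cite{Yu}. The use of Bergman kernels of slices for lower bounds comes from \cite{FS98,CS}. Our two-sided estimate has a real counterpart in Savo's bounds for the Hodge Laplacian of a convex body \cite{Savo}.

The next section states the formula, Theorem \ref{ThmExact}, and the explicit estimates that follow from it, Theorem \ref{ThmBounds}. We then apply the formula to a family of domains that tests the sharpness of these estimates. All proofs are in the last section.

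\section*{The Main Result}

Since $N_n$ is always compact, we assume that $1\leq q\leq n-1$. Given $0\leq d\leq n$, write $z=(z',z'')\in\C^d\times\C^{n-d}$ and $\pi(z)=z'$. A form is \textit{horizontal} if it contains only the differentials $d\zb_1,\ldots,d\zb_d$. Its coefficients may depend on all the variables. For a convex domain $D\subset\C^n$, let $\gamma_q(D,d)$ be the least constant $\gamma$ with the following property: for every $\dbar$-closed horizontal $f\in L^2_{(0,q)}(D)$ there is a horizontal $v$ such that
\[\dbar v=f\quad\text{and}\quad\|v\|^2\leq\gamma\|f\|^2.\]
In particular $\gamma_q(D,d)=0$ if $d<q$.

Let $\D$ be bounded and convex, and let $d\leq n-1$. Consider affine maps
\[T_j(z)=a_j+U_j(z',t_{j,d+1}z_{d+1},\ldots,t_{j,n}z_n),\]
where the points $a_j\in\D$ tend to some $p\in b\D$, the $U_j$ are unitary, and $0<t_{j,l}\to0$ as $j\to\infty$. We call $(D,d)$ a \textit{boundary model} of $\D$ if $D$ is a convex domain that contains $0$ but no complex line and, for some such maps, the domains $D_j=T_j^{-1}(\D)$ converge to $D$. Convergence means that the Minkowski functionals converge locally uniformly.

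\begin{theorem}\label{ThmExact}
Let $\D$ be a bounded convex domain in $\C^n$ and $1\leq q\leq n-1$. Then
\[\|N_q\|_e=\sup\{\gamma_q(D,d):(D,d)\text{ is a boundary model of }\D\}.\]
\end{theorem}

By an \textit{affine variety} of dimension $q$ we mean a nonempty, relatively open, convex subset $M$ of a complex affine $q$-plane. Let $\lambda(M)$ be the first Dirichlet eigenvalue of $-\Delta$ on $M$. Let $q_\D$ be the largest dimension of an affine variety in $b\D$, and define
\begin{align*}
\Lambda_q&=\inf\{\lambda(M):M\subset b\D\text{ is an affine variety of dimension }q\},\\
R_q&=\sup\{r:b\D\text{ contains a ball of radius $r$ in a complex affine $q$-plane}\}.
\end{align*}
For $q>q_\D$ we set $\Lambda_q=\infty$ and $R_q=0$. We also use the convention $0^0=1$.

\begin{theorem}\label{ThmBounds}
Let $\D$ be a bounded convex domain in $\C^n$, $1\leq q\leq n-1$, and $k=n-q-1$.
\begin{itemize}
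\item[i.] In every degree,
\[\frac{k^{2k}}{(k+1)^{2k+2}}\,\frac{4}{\Lambda_q}\leq\|N_q\|_e\leq\frac{8\e(q+2)q_\D^2}{\Lambda_q}.\]
\item[ii.] If $q\geq q_\D$ then $\|N_q\|_e\leq4/\Lambda_q$. Consequently
\[\|N_{n-1}\|_e=\frac{4}{\Lambda_{n-1}}.\]
\item[iii.] If $q=1$ or $q=q_\D$ then
\[\|N_q\|_e\geq\frac{R_q^2}{\big((4qn)^{1/4}+2\big)^4}.\]
\end{itemize}
\end{theorem}

Let $j_0\approx2.405$ be the first positive zero of the Bessel function $J_0$. A convex planar domain of inradius $r$ satisfies $\pi^2/(4r^2)\leq\lambda\leq j_0^2/r^2$, the lower bound being due to Hersch \cite{Hersch}. So ii.\ gives the following.

\begin{corollary}
On a bounded convex domain in $\C^2$ we have $\|N_1\|_e=4/\Lambda_1$, and
\[\frac{4R_1^2}{j_0^2}\leq\|N_1\|_e\leq\frac{16R_1^2}{\pi^2}.\]
\end{corollary}

The bidisc attains the first constant, in agreement with \cite{Fu}. The product of a long rectangle and a small disc approaches the second.

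\begin{remark}
We compare with \cite[Theorem 1]{CS}. Let $Q=q_\D$ and let $\tau$ be the diameter of $\D$. For $q\leq Q$ and a $Q$-dimensional polydisc of polyradius $r$ in $b\D$, the lower bound there is
\[\Big(\max_{0\leq t\leq1}t^{2Q+2}(1-t)^{2n-2Q}\Big)\frac{3^{Q-1}}{2^{2Q+1}}\,\frac{\prod r_l^2}{\tau^{2Q}\sum r_l^{-2}}.\]
The polydisc has $\lambda=j_0^2\sum r_l^{-2}$ and $2r_l\leq\tau$. Also $\|N_q\|_e\geq\|N_Q\|_e$ by Lemma \ref{LemDegree}, and $k^{2k}/(k+1)^{2k+2}=\max_{[0,1]}t^2(1-t)^{2k}$. Hence i., applied in degree $Q$, improves this bound by a factor of at least $4(16/3)^Q$.

For $Q=n-1$ and $C^1$ boundary, \cite{CS} also gives the lower bound $(n-1)!\,\pi^{1-n}\tau^{2-2n}\alpha_M^2$. Here $M\subset b\D$ has dimension $n-1$, and $\alpha_M$ is the supremum of $2\int\chi/\|\nabla\chi\|$ over real $\chi$ vanishing on $bM$. We have $\alpha_M^2\leq4\operatorname{vol}(M)/\lambda(M)$. By the isodiametric inequality, that bound is at most $4^{1-n}$ times the exact value of $\|N_{n-1}\|_e$ in ii.
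\end{remark}

\begin{remark}
We do not claim that the constants in i.\ are optimal for $q\leq n-2$. In particular, we do not know whether ii.\ holds for $q<q_\D$, or whether iii.\ holds for $1<q<q_\D$.
\end{remark}

\section*{Application to a Family of Convex Domains}

Let $1\leq q\leq n-2$ and $k=n-q-1$, and write $z=(x,w,z_n)\in\C^q\times\C^k\times\C$. Put
\[h(x)=\begin{cases}\e^{-2|x|^2},&|x|\leq1/2,\\2\e^{-1/2}(1-|x|),&1/2\leq|x|<1,\end{cases}\]
and for $\beta>0$ define
\[\D_\beta=\left\{z\in\C^n:|z|<1,\ \re z_n>|w|^{\beta+2}h(x)^{-\beta}\right\}.\]

\begin{theorem}\label{ThmExample}
The domains $\D_\beta$ are convex. For every $\beta$, the maximal affine varieties of positive dimension in $b\D_\beta$ are the balls
\[M_y=\{(x,0,iy):|x|^2<1-y^2\},\qquad-1<y<1.\]
Thus $q_{\D_\beta}=q$, $R_q=1$, and $\Lambda_q=\lambda(M_0)$. On $\D_\beta$, with $\kappa=k\beta/(\beta+2)$, we have
\[\frac1{\|N_q\|_e}\geq\max\left\{4q\kappa,\ \frac{\Lambda_q}{4}+2q\kappa\right\}\quad\text{and}\quad\lim_{\beta\to0}\|N_q\|_e=\frac4{\Lambda_q}.\]
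\end{theorem}

So the constant $4$ in ii.\ of Theorem \ref{ThmBounds} is best possible in every degree. Moreover, for $q\leq n-2$ no formula for $\|N_q\|_e$ can depend on the boundary varieties alone.

The theorem also shows that iii.\ has the right size. Let $c(n,q)$ be the largest constant such that $\|N_q\|_e\geq c(n,q)R_q^2$ on all bounded convex domains with $q_\D=q$. Letting $\beta\to\infty$ and using $\lambda(M_0)\geq q^2$, we get
\[\frac1{\big((4qn)^{1/4}+2\big)^4}\leq c(n,q)\leq\min\left\{\frac1{4q(n-q-1)},\frac4{qn}\right\}.\]
Hence iii.\ is optimal up to an absolute constant, and $4qn\,c(n,q)\to1$ when $n\to\infty$ and $q/n\to0$.

\section*{Proofs}

From now on $\D$ is bounded and convex, $S=S_q$, and $P=P_q$. The letters $c$ and $C$ denote positive constants that are independent of the index $j$ and of the small parameter $\eta$ below. For a plurisubharmonic function $\varphi$ and a $(0,r)$-form $u$, put
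\[\mathcal L_\varphi(u)=\sideset{}{'}\sum_{|I|=r-1}\ \sum_{l,m}\varphi_{z_l\zb_m}u_{lI}\overline{u_{mI}}.\]
Let $|f|_\varphi\in[0,\infty]$ be the least number such that $|\langle f,u\rangle|^2\leq|f|^2_\varphi\,\mathcal L_\varphi(u)$ for all $u$, at the given point. The Cauchy--Schwarz inequality gives $|\omega\wedge v|_\varphi\leq|\omega|_\varphi|v|$ for a $(0,1)$-form $\omega$ with $|\omega|_\varphi<\infty$. We use three known results.

First, let $u\in\Dom\dbar\cap\Dom\dbar^*$ and let $0\leq\psi\leq1$ be smooth and plurisubharmonic on $\D$. Then
\begin{align}
\sum_{l}\left\|\partial u/\partial\zb_l\right\|^2&\leq\|\dbar u\|^2+\|\dbar^*u\|^2,\label{EqBar}\\
\int_\D\mathcal L_\psi(u)&\leq\e\big(\|\dbar u\|^2+\|\dbar^*u\|^2\big).\label{EqCatlin}
\end{align}
See \cite[Corollary 2.13]{Straube} and \cite[Section 3]{FS01}. Smoothness of $\psi$ up to the boundary, assumed there, is removed by dilating $\psi$ and using Fatou's lemma. Note that \eqref{EqBar}, together with $\|u\|$, controls $u$ in $W^1_{loc}$.

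Second, let $\varphi$ be smooth and plurisubharmonic near the closure of a bounded convex domain, and let $f$ be $\dbar$-closed and square integrable there. By the theorem of H\"ormander and Demailly \cite[Th\'eor\`eme 4.1]{Demailly}, $\dbar v=f$ has a solution with
\begin{equation}\label{EqHor}
\int|v|^2\e^{-\varphi}\leq\int|f|_\varphi^2\e^{-\varphi},
\end{equation}
provided that the right side is finite.

Third, $\D$ carries the universal barrier $F$ of Nesterov and Nemirovskii \cite[Theorems 2.5.1 and 2.1.1, Proposition 2.3.2, Appendix 1]{NN}. This is a smooth convex function whose real Hessian $\|\xi\|_z^2=D^2F(z)[\xi,\xi]$ satisfies
\begin{gather*}
|dF(\xi)|\leq C\|\xi\|_z,\qquad|D^3F[\xi,\zeta,\zeta]|\leq2\|\xi\|_z\|\zeta\|_z^2,\\
c\leq\|\xi\|_z\sup\{t:z\pm t\xi\in\D\}\leq C\qquad(\xi\neq0).
\end{gather*}
Let $g_z(\xi)=\frac14(\|\xi\|_z^2+\|i\xi\|_z^2)$ be its complex Hessian. Let $\delta_\D(z,\xi)$ be the largest $r$ such that $z+\zeta\xi\in\D$ for all $\zeta\in\C$ with $|\zeta|<r$. Writing $\partial_\xi$ for the real directional derivative in $z$, we obtain, for some constant $\nu$,
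\begin{equation}\label{EqMetric}
c\leq g_z(\xi)\,\delta_\D(z,\xi)^2\leq C,\qquad|\dbar F|_F^2\leq\nu,\qquad|\partial_\xi g_z(\zeta)|\leq4g_z(\xi)^{1/2}g_z(\zeta).
\end{equation}
Since $\D$ is bounded, we also have $|f|_F\leq C|f|$.

The first lemma is from \cite[Corollary 2 and its proof]{CS}. We include a short argument.

\begin{lemma}\label{LemDegree}
We have $\|S_{q+1}\|_e\leq\|S_q\|_e$ and $\|N_q\|_e=\|S_q\|_e^2$.
\end{lemma}
\begin{proof}
Put $s_r=\|S_r\|_e$. Choose unit vectors $v_j\to0$ weakly such that $u_j=S_{q+1}^*v_j$ satisfies $\|u_j\|\to s_{q+1}$. Then $\dbar u_j=0$ and $\|\dbar^*u_j\|\leq1$. Let $\iota_l$ be the adjoint of $d\zb_l\wedge\cdot$. We have $\dbar^*\iota_lu_j=-\iota_l\dbar^*u_j$ and $\dbar\iota_lu_j=\partial u_j/\partial\zb_l$, and both tend to $0$ weakly. The orthogonal decomposition $u=S_q^*\dbar^*u+S_{q+1}\dbar u$ gives
\[\|\iota_lu_j\|^2\leq s_q^2\|\iota_l\dbar^*u_j\|^2+s_{q+1}^2\|\partial u_j/\partial\zb_l\|^2+o(1).\]
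Summing over $l$ and using \eqref{EqBar}, we get $(q+1)s_{q+1}^2\leq qs_q^2+s_{q+1}^2$. This is the first claim. The second follows because $N_q=S_q^*S_q+S_{q+1}S_{q+1}^*$ is an orthogonal direct sum.
\end{proof}

Part ii.\ of the next lemma adapts an argument of Berndtsson and Charpentier \cite{BC} to horizontal forms.

\begin{lemma}\label{LemSolve}
Let $D\subset\C^n$ be a convex domain, $1\leq r\leq d\leq n$, and let $\varphi$ be smooth and plurisubharmonic on $\pi(D)\subset\C^d$.
\begin{itemize}
\item[i.] If $0\leq\varphi\leq1$ and the $r$ smallest eigenvalues of its complex Hessian have sum at least $b>0$, then $\gamma_r(D,d)\leq\e/b$.
\item[ii.] Let $f$ be a $\dbar$-closed horizontal $(0,r)$-form in $L^2_{loc}(D)$ and let $A\in L^1(D)$. Suppose that at almost every point
\[\left|f+\tfrac12\dbar\varphi\wedge v\right|_\varphi^2\leq A+\tfrac12|v|^2\quad\text{for all horizontal }v.\]
Then $\dbar v=f$ has a horizontal solution with $\|v\|^2\leq2\int A$.
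\end{itemize}
\end{lemma}
\begin{proof}
By taking weak limits, it is enough to work on a convex domain $D'\Subset D$. For horizontal $f$, only horizontal $u$ matter in the definition of $|f|_\varphi$. Apply \eqref{EqHor} on the image of $D'$ under $(z',z'')\mapsto(z',tz'')$ and pull the solution back. Its horizontal part satisfies \eqref{EqHor} on $D'$, and its other coefficients are $O(t)$ in $L^2$. A weak limit as $t\to0$ is a horizontal solution that satisfies \eqref{EqHor}. This proves i., because there $|f|_\varphi^2\leq|f|^2/b$.

In ii., horizontal solutions exist on $D'$, by the preceding step with the weight $|z'|^2$. Let $v$ be the one of least norm in $L^2(D',\e^{-\varphi/2})$. Then $v\e^{\varphi/2}$ is orthogonal in $L^2(D',\e^{-\varphi})$ to the closed horizontal forms. It is therefore the least horizontal solution, in that space, for the datum $\e^{\varphi/2}(f+\frac12\dbar\varphi\wedge v)$. Now \eqref{EqHor} gives $\|v\|^2\leq\int A+\frac12\|v\|^2$.
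\end{proof}

Taking $d=n$, $\varphi=F/\nu$, and $A=2\nu|f|_F^2$, we recover the estimate of Donnelly and Fefferman \cite{DF}: for every $\dbar$-closed $f\in L^2_{loc}$ with $|f|_F\in L^2(\D)$, the equation $\dbar v=f$ has a solution with
\begin{equation}\label{EqDF}
\|v\|^2\leq4\nu\int_\D|f|_F^2.
\end{equation}

\begin{lemma}\label{LemCut}
Let $0\leq\chi\leq1$ be Lipschitz with compact support in $\D$. Let $f$ be a $(0,q)$-form that is square integrable and $\dbar$-closed on an open set containing $\supp\chi$. Then
\begin{equation}\label{EqHankel}
\|(I-P)(\chi f)\|^2\leq4\nu\int|\dbar\chi|_F^2|f|^2.
\end{equation}
If moreover $|\dbar\chi|_F\leq\eta$ and $f=\dbar v$ on that set, then
\begin{equation}\label{EqTransplant}
\|S(\chi f)\|\leq\|v\|+C\eta(\|f\|+\|v\|).
\end{equation}
\end{lemma}
\begin{proof}
The form $(I-P)(\chi f)$ is the least solution for the datum $\dbar\chi\wedge f$, so \eqref{EqDF} gives \eqref{EqHankel}. Next, the form
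\[\dbar(\chi v)-P(\chi f)=(I-P)(\chi f)+\dbar\chi\wedge v\]
is closed. By \eqref{EqDF} it equals $\dbar v_1$ with $\|v_1\|\leq C\eta(\|f\|+\|v\|)$. Hence $\|S(\chi f)\|\leq\|\chi v-v_1\|$.
\end{proof}

\begin{lemma}\label{LemPartition}
For every $\eta>0$ there are a constant $C_\eta$ and a locally finite sequence of nonnegative Lipschitz functions $\chi_\alpha$, compactly supported in $\D$, such that
\[\sum\chi_\alpha^2=1,\qquad\sum|\dbar\chi_\alpha|_F^2\leq\eta^2,\]
and
\begin{equation}\label{EqSupport}
g_w\leq C_\eta g_z\quad\text{and}\quad g_z(w-z)\leq C_\eta\qquad\text{for }z,w\in\supp\chi_\alpha.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the group of affine maps $x\mapsto a+Lx$ of $\C^n$ with $L$ upper triangular with positive diagonal. For $z\in\D$ let $A_z(x)=z+L_zx$ be the unique element with $g_z(L_zx)=|x|^2$. It depends smoothly on $z$. The element $X=A_z^{-1}\partial_\xi A_z$ of the Lie algebra has components $L_z^{-1}\xi$ and $Y=L_z^{-1}\partial_\xi L_z$. Differentiating $g_z(L_zx)=|x|^2$ and using \eqref{EqMetric} gives $\|Y+Y^*\|\leq4g_z(\xi)^{1/2}$. Since $Y$ is triangular with real diagonal, we obtain
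\begin{equation}\label{EqLie}
|X|\leq Cg_z(\xi)^{1/2}.
\end{equation}

The group $\mathcal G$ is solvable, hence amenable. So its left regular representation $\varrho$ on $L^2(\mathcal G)$ almost has invariant vectors \cite[Appendix G]{BHV}. Fix $\theta\in C_c^\infty(\mathcal G)$ with $\int\theta=1$, and let $\ep$ be small. Choose a unit vector $\phi_0\in C_c(\mathcal G)$ with $\|\varrho(B)\phi_0-\phi_0\|<\ep$ for $B\in\supp\theta$. Let $\phi$ be the normalization of $\int\theta(B)\varrho(B)\phi_0\,dB$. Derivatives of $\theta$ along left translations have integral zero, so $\|d\varrho(X)\phi\|\leq C\ep|X|$ for all $X$.

Take a locally finite partition of $\mathcal G$ into Borel sets $\mathcal G_\alpha$, each contained in a left translate of one fixed compact set. Define
\[\chi_\alpha(z)=\left(\int_{\mathcal G_\alpha}|\phi(A_z^{-1}B)|^2dB\right)^{1/2},\]
and discard the functions that vanish identically. The family is locally finite, and $\sum\chi_\alpha^2=1$ by left invariance. Each $\chi_\alpha$ is the norm of a smooth map into a Hilbert space. So by \eqref{EqLie}, almost everywhere,
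\[\sum|\partial_\xi\chi_\alpha|^2\leq\|d\varrho(X)\phi\|^2\leq C\ep^2g_z(\xi).\]
Summing over a $g_z$-orthonormal real basis gives the gradient bound when $\ep$ is small. For $z,w\in\supp\chi_\alpha$, the element $A_z^{-1}A_w$ lies in a compact set independent of $\alpha$. This gives \eqref{EqSupport}. By \eqref{EqSupport} and \eqref{EqMetric}, the supports are compact in $\D$.
\end{proof}

\begin{proposition}\label{PropLocal}
For every $\ep>0$ there are a constant $C_\ep$, points $a_j\in\D$ tending to a boundary point, and $(0,q)$-forms $\phi_j$ of norm one such that $\liminf\|S\phi_j\|\geq\|S\|_e-\ep$ and
\[g_w\leq C_\ep g_{a_j},\qquad g_{a_j}(w-a_j)\leq C_\ep\qquad\text{for }w\in\supp\phi_j.\]
\end{proposition}
\begin{proof}
Take $\chi_\alpha$ from Lemma \ref{LemPartition}. Let $f\in L^2_{(0,q)}(\D)$ be closed, and put $v_\alpha=S(\chi_\alpha f)$ and $v=\sum\chi_\alpha v_\alpha$. Then $\|v\|^2\leq\sum\|v_\alpha\|^2\leq\|S\|^2\|f\|^2$, and
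\[\dbar v-f=\sum\dbar\chi_\alpha\wedge v_\alpha-\sum\chi_\alpha(I-P)(\chi_\alpha f).\]
This form is closed. The Cauchy--Schwarz inequality and \eqref{EqHankel} give $\int|\dbar v-f|_F^2\leq C\eta^2\|f\|^2$. Correcting $v$ by means of \eqref{EqDF}, we get
\begin{equation}\label{EqLocal}
\|Sf\|\leq\Big(\sum\|S(\chi_\alpha f)\|^2\Big)^{1/2}+C\eta\|f\|.
\end{equation}

Let $\sigma_\alpha$ be the norm of $S$ on forms supported in $\supp\chi_\alpha$. Each operator $S\chi_\alpha$ is compact, because its adjoint $\chi_\alpha S^*$ is compact by \eqref{EqBar} and Rellich's lemma. Apply \eqref{EqLocal} to closed forms $f_m\to0$ weakly with $\|f_m\|\leq1$ and $\|Sf_m\|\to\|S\|_e$. Any finite number of terms of the sum tend to zero, so
\[\|S\|_e\leq\limsup_{\alpha\to\infty}\sigma_\alpha+C\eta.\]
The supports leave every compact subset of $\D$ as $\alpha\to\infty$. Take $\eta$ with $C\eta<\ep$, and choose points and nearly extremal forms in a suitable subsequence of the supports.
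\end{proof}

We write $T_j'$ for the linear part of $T_j$. Note that $\delta_\D(T_jz,T_j'\xi)=\delta_{D_j}(z,\xi)$.

\begin{lemma}\label{LemModels}
Every sequence in $\D$ that tends to a point $p\in b\D$ has a subsequence that serves as the points $a_j$ of a boundary model. Every boundary model $(D,d)$ has the following properties.
\begin{itemize}
\item[i.] If $U$ is a limit point of $\{U_j\}$, then $z'\mapsto p+U(z',0)$ maps $\pi(D)$ onto an affine variety in $b\D$. In particular $d\leq q_\D$.
\item[ii.] Let $E\subset D$ be compact. Then $g_{T_jz}(T_j'\xi)$ is comparable to $|\xi|^2$, uniformly for $z\in E$ and large $j$.
\item[iii.] Let $E\subset D$ be compact and $\eta>0$. There is a Lipschitz function $0\leq\chi\leq1$, compactly supported in $D$ and equal to $1$ on $E$, such that $|\dbar(\chi\circ T_j^{-1})|_F\leq\eta$ for large $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Diagonalize $g_{a_j}$ by a unitary $U_j$, with eigenvalues $t_{j,1}^{-2}\leq\cdots\leq t_{j,n}^{-2}$. By \eqref{EqMetric} the $t_{j,l}$ are bounded and $t_{j,n}\to0$. Along a subsequence, $t_{j,l}$ has a positive limit for $l\leq d$ and tends to zero for $l>d$. With the corresponding maps $T_j$, the quantity $\delta_{D_j}(0,\xi)$ is comparable to $1/|\xi|$. So the Minkowski functionals of the $D_j$ are uniformly Lipschitz, and a subsequence converges. The limit domain contains no complex line through $0$, and by convexity it contains none at all.

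In i., the image is a relatively open convex subset of $\overline\D$ that contains $p$. It therefore lies in a supporting hyperplane at $p$, and hence in $b\D$.

For ii.\ and iii., let $m$ be the Minkowski functional of $D$. As $D$ contains no complex line, there are complex affine functions $\ell_1,\ldots,\ell_n$ with independent linear parts and $\re\ell_l>1$ on $D$. In particular $\delta_D(z,\xi)\leq C_E/|\xi|$ for $z\in E$. Suppose that $z\in E$ and that $w\in bD$ is a nearest boundary point in the line $z+\C\xi$. Then $m(2w-z)\geq2-\max_Em>1$, and $2w-z$ stays in a bounded set. So $2w-z\notin D_j$ for all large $j$, uniformly in $z$ and $\xi$. Hence
\begin{equation}\label{EqDelta}
\delta_{D_j}(z,\xi)\leq2\delta_D(z,\xi)\qquad\text{for }z\in E\text{ and large }j.
\end{equation}
A fixed neighborhood of $E$ lies in $D_j$ for large $j$, so ii.\ follows from \eqref{EqMetric}.

The function $\rho=-\log(1-m)+\sum\log|\ell_l|$ is a locally Lipschitz exhaustion of $D$. Since $1-m$ and $\re\ell_l$ are positive and concave, $|\partial_\xi\rho|\leq(n+1)/\delta_D(z,\xi)$ almost everywhere. Take $\chi=\min\{1,\max\{0,2-\rho/L\}\}$ with $L$ large. Then iii.\ follows from \eqref{EqMetric} and from \eqref{EqDelta} on $\supp\chi$.
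\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact}]
Put $s=\|S\|_e$, so that $\|N_q\|_e=s^2$. We first set up the passage to a boundary model $(D,d)$. Write a form $u$ on $\D$ as $\sum'u_Jd\overline\zeta_J$ in the orthonormal coordinates $\zeta=U_j^{-1}(\cdot-a_j)$, and put
\[V_ju=|\det T_j'|\sideset{}{'}\sum_J(u_J\circ T_j)\,d\zb_J.\]
The map $V_j$ is unitary from $L^2(\D)$ onto $L^2(D_j)$. The multiple $|\det T_j'|\,T_j^*u$ of the pullback is obtained from $V_ju$ by multiplying the $J$th coefficient by $\prod_{l\in J,\,l>d}t_{j,l}$. Since pullback commutes with $\dbar$, we have two consequences.
\begin{itemize}
\item[a.] If $v$ and $\dbar v$ are horizontal, then $\dbar V_j^{-1}v=V_j^{-1}\dbar v$.
\item[b.] Suppose that $u_j$ and $\dbar u_j$ are bounded in $L^2(\D)$, and that $V_ju_j\to u$ and $V_j\dbar u_j\to f$ weakly on compact subsets of $D$. Then the horizontal parts of the limits satisfy $\dbar u^h=f^h$.
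\end{itemize}

We prove first that $\gamma_q(D,d)\leq s^2$. Let $f\in L^2_{(0,q)}(D)$ be closed and horizontal, and take $\chi$ from Lemma \ref{LemModels}. The forms $f_j=V_j^{-1}(\chi f)$ are supported in sets whose volumes tend to zero, so $f_j\to0$ weakly. Therefore $v_j=Sf_j$ satisfies $\limsup\|v_j\|\leq s\|f\|$. By a.\ and \eqref{EqHankel}, $\|\dbar v_j-f_j\|\leq C\eta\|f\|$. Now b.\ yields a horizontal form $v$ on $D$ with
\[\|v\|\leq s\|f\|\quad\text{and}\quad\|\dbar v-\chi f\|\leq C\eta\|f\|.\]
Let $\eta\to0$, let $E$ exhaust $D$, and take another weak limit. This gives the required solution.

For the converse, fix $\ep>0$ and take $a_j$ and $\phi_j$ from Proposition \ref{PropLocal}. After passing to a subsequence, the $a_j$ belong to a boundary model $(D,d)$, and $\|S\phi_j\|\to\sigma\geq s-\ep$. By \eqref{EqMetric} and Lemma \ref{LemModels}, every point $z\in\supp V_j\phi_j$ satisfies $|z|\leq C'$ and $B(z,c')\subset D_j$, with $c'$ and $C'$ independent of $j$. So for large $j$ these supports lie in one compact subset of $D$.

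Put $u_j=S^*S\phi_j$. These forms are bounded in $L^2$, and
\[\dbar u_j=0,\qquad\dbar^*u_j=S\phi_j,\qquad\langle u_j,\phi_j\rangle=\|S\phi_j\|^2.\]
By \eqref{EqBar}, the $\zb$-derivatives of $V_ju_j$ are bounded in $L^2$. Thus a subsequence of $V_ju_j$ converges in $L^2_{loc}(D)$ to a form $u\in L^2_{(0,q)}(D)$. The location of the supports of $V_j\phi_j$ now gives
\begin{equation}\label{EqNonzero}
\sigma^2\leq\|u\|.
\end{equation}

We claim that $u$ is horizontal. Let $b_j=-\exp(-(F-F(a_j))/(2\nu))$ and $\psi_j=\e^{b_j}$. Then $0\leq\psi_j\leq1$, and by \eqref{EqMetric} the complex Hessian of $\psi_j$ is at least $|b_j|\e^{b_j}g/(4\nu)$. Let $E\subset D$ be compact, convex, and contain $0$. By ii.\ of Lemma \ref{LemModels} and the bound on $dF$, the functions $F-F(a_j)$ are uniformly bounded on $T_j(E)$. By the same part of that lemma, the Hessian of $\psi_j$ on $T_j(E)$ is at least $c_E\sum_{l>d}t_{j,l}^{-2}|d\zeta_l|^2$. So \eqref{EqCatlin} gives
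\[\int_E|(V_ju_j)_J|^2\leq C_E\,t_{j,l}^2\qquad\text{whenever }l\in J\text{ and }l>d.\]
This proves the claim. By b., $u$ is closed.

If $d<q$, then $u=0$ and $\sigma=0$. Otherwise put $\gamma=\gamma_q(D,d)$, which is finite by the first part. Choose a horizontal $v$ with $\dbar v=u$ and $\|v\|^2\leq\gamma\|u\|^2$. For $\chi$ as in Lemma \ref{LemModels}, a.\ and \eqref{EqTransplant} give
\begin{align*}
\int\chi|u|^2&=\lim\langle u_j,V_j^{-1}(\chi u)\rangle=\lim\langle S\phi_j,SV_j^{-1}(\chi u)\rangle\\
&\leq\sigma\big(\|v\|+C\eta(\|u\|+\|v\|)\big).
\end{align*}
Letting $\eta\to0$ and $\chi\to1$, we get $\|u\|\leq\sigma\gamma^{1/2}$. With \eqref{EqNonzero} this gives $s-\ep\leq\sigma\leq\gamma^{1/2}$, and the theorem follows.
\end{proof}

For the explicit lower bounds we need a model of a special shape. Let $\HH=\{\zeta\in\C:\re\zeta>0\}$. Note that $\gamma_q(D,d)$ is unchanged by an affine change of coordinates in which the new $z'$ is a unitary image of the old $z'$ plus a constant.

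\begin{lemma}\label{LemHalfPlane}
Let $M\subset b\D$ be an affine variety of dimension $q$, identified isometrically with a domain in $\C^q$. There is a boundary model $(D,d)$ with $d\geq q$ such that, after a change of coordinates of this kind,
\begin{equation}\label{EqShape}
M\times\{0\}\times\HH\subset D\subset\C^{n-1}\times\HH.
\end{equation}
\end{lemma}
\begin{proof}
Assume that $0\in M\subset\C^q\times\{0\}$. The sets $t\D$ increase with $t$. Their union $\Gamma$ is an open convex cone that is invariant under translation by $\C^q$, and $0\notin\Gamma$. Choose $y\in b\Gamma$ at which a ball in $\Gamma$ touches $b\Gamma$. The supporting hyperplane at $y$ contains $\C^q$. After a unitary change of the last $n-q$ variables we have $\Gamma\subset\{\re z_n>0\}$ and $\re y_n=0$.

Exhaust $M$ and $\HH$ by compact sets $M_j$ and $\HH_j$, and let $e_n$ be the last basis vector. For small $\ep_j>0$ the compact set $y+\ep_j\HH_je_n$ lies in the touching ball, and hence in $t_j\D$ for some $t_j$. For small $s_j>0$ we have $M_j\subset(1-s_jt_j)M$. By convexity,
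\[M_j+s_j(y+\ep_j\HH_je_n)\subset\D.\]
We may assume that $a_j=s_j(y+\ep_je_n)$ lies in $\D$ and tends to $0$. Pass to a boundary model at these points, with $U_j\to U$. Put $r_j=s_j\ep_j$ and define linear maps
\[W_j(x,\zeta)=(T_j')^{-1}(x,0,r_j\zeta)\quad\text{on }\C^q\times\C,\qquad\ell_j(z)=(T_j'z)_n/r_j.\]
Then
\[W_j(M_j\times(\HH_j-1))\subset D_j\subset\{\re\ell_j>-1\}.\]
Since $\delta_{D_j}(0,\xi)$ is comparable to $1/|\xi|$, both $W_j$ and $\ell_j$ are bounded. Their limits along a subsequence satisfy
\[\ell(W(x,\zeta))=\zeta,\qquad U(\pi W(x,\zeta),0)=(x,0,0),\]
and $D\subset\{\re\ell>-1\}$. The set $W(M\times(\HH-1))$ lies in $\overline D$. It is relatively open and convex and contains $0\in D$, so it lies in $D$.

It follows that $d\geq q$ and that, after a unitary change of $z'$, we have $\pi W(x,\zeta)=(x,0)$. Take $\ell+1$ as the last coordinate. Complete $z_1,\ldots,z_d,\ell+1$ to a coordinate system with linear functions that vanish on the range of $W$. Then \eqref{EqShape} holds.
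\end{proof}

Suppose that $D$ is convex, contains no complex line, and satisfies \eqref{EqShape}. For $x\in M$ let $D_x\subset\C^{k+1}$ be the slice of $D$ over $x$, where $k=n-q-1$. Put $o=(0,\ldots,0,1)\in D_x$ and $K(x)=K_{D_x}(o,o)$, where $K_G$ denotes the Bergman kernel of $G$. The slices are biholomorphic to bounded domains, so $0<K<\infty$. Let $\Psi_s$ multiply the first $k$ coordinates of $\C^{k+1}$ by $s$. By \eqref{EqShape} and convexity, for $x,y\in M$ and $0<s\leq1$,
\begin{equation}\label{EqSlices}
\Psi_s(D_x)\subset D_{sx+(1-s)y},\qquad\text{and so}\qquad K(sx+(1-s)y)\leq s^{-2k}K(x).
\end{equation}
In particular $\log K$ is locally Lipschitz, and $\inf_MK>0$ because $M$ is bounded.

\begin{proposition}\label{PropLower}
In this situation let $d\geq q$, and put $\gamma=\gamma_q(D,d)$. Then
\begin{equation}\label{EqThick}
\gamma\geq\frac{k^{2k}}{(k+1)^{2k+2}}\,\frac4{\lambda(M)}.
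\end{equation}
If $q=1$ or $d=q$, then every complex-valued Lipschitz function $\chi$ with compact support in $M$ satisfies
\begin{equation}\label{EqThin}
\int_M|\chi|^2K\leq\gamma\int_M|\dbar\chi|^2K.
\end{equation}
\end{proposition}
\begin{proof}
The function $K_{D_x}(\cdot,o)/K(x)$ is the unique holomorphic function of least norm on $D_x$ with value $1$ at $o$. Continuity of $K$ and a normal families argument therefore show that $K_{D_x}(w,o)$ is continuous in $(x,w)$. The form
\[f=\overline{\chi(x)}K_{D_x}(w,o)\,d\xb_1\wedge\cdots\wedge d\xb_q\]
is closed and horizontal on $D$, and $\|f\|^2=\int|\chi|^2K$. Let $v$ be a horizontal solution with $\|v\|^2\leq\gamma\|f\|^2$. Up to sign, $q$ of its coefficients $v_1,\ldots,v_q$ satisfy
\[\sum_l\partial v_l/\partial\xb_l=\overline{\chi(x)}K_{D_x}(w,o).\]
Let $G\ni o$ be a convex domain with $\supp\chi\times G\subset D$. Test this equation against $\chi(x)\overline{\theta(w)}$, first for $\theta\in C_c^\infty(G)$ and then, by density, for $\theta=K_G(\cdot,o)$. We get
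\begin{equation}\label{EqTest}
\|f\|^2=-\sum_l\int_M\frac{\partial\chi}{\partial\xb_l}\int_Gv_l(x,w)\overline{K_G(w,o)}\,dV(w)\,dV(x).
\end{equation}

Let $x_0\in M$ and $0<t<1$. Take $G=\Psi_{1-t}(D_{x_0})$ and a real $\chi$ supported in $(1-t)x_0+tM$. This choice is allowed by \eqref{EqSlices}, and $K_G(o,o)=(1-t)^{-2k}K(x_0)$. The Cauchy--Schwarz inequality in \eqref{EqTest} gives
\[\inf_MK\cdot\|\chi\|^2\leq\|f\|^2\leq\tfrac14\gamma(1-t)^{-2k}K(x_0)\|\nabla\chi\|^2.\]
Optimizing over $\chi$ and $x_0$, we find $\gamma\geq4t^2(1-t)^{2k}/\lambda(M)$. Letting $t\to1/(k+1)$ proves \eqref{EqThick}.

If $q=1$ or $d=q$, the equation $\dbar v=f$ forces $v_l(x,\cdot)$ to be holomorphic for almost every $x$. Take for $G$ a small ball about $o$. The inner integral in \eqref{EqTest} is then $v_l(x,o)$, and $|v_l(x,o)|^2\leq K(x)\|v_l(x,\cdot)\|_{D_x}^2$. The Cauchy--Schwarz inequality gives \eqref{EqThin}.
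\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBounds}]
For the upper bounds we estimate $\gamma_q(D,d)$ for a boundary model with $d\geq q$. By Lemma \ref{LemModels}, $M=\pi(D)$ is isometric to an affine variety in $b\D$, and $d\leq q_\D$. If $q>q_\D$ there is no such model, and $\|N_q\|_e=0$.

By John's theorem, after a translation there is a positive definite real quadratic form $\rho$ on $\C^d$ with
\[\{4d^2\rho<1\}\subset M\subset\{\rho<1\}.\]
Let $b$ be the sum of the $q$ smallest eigenvalues of its complex Hessian, and let $L$ be the corresponding complex $q$-plane. Lemma \ref{LemSolve} gives $\gamma_q(D,d)\leq\e/b$. On the ellipsoid $L\cap\{4d^2\rho<1\}$, the function $\phi=1-4d^2\rho$ satisfies $-\Delta\phi=16d^2b$ and $\int\phi=\frac{q+2}2\int\phi^2$. Its Rayleigh quotient gives $\Lambda_q\leq8(q+2)d^2b$. This proves the upper bound in i. The lower bound follows from Theorem \ref{ThmExact}, Lemma \ref{LemHalfPlane}, and \eqref{EqThick}.

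To prove ii., let $q=q_\D$, so that $d=q$. Let $\phi>0$ be the first Dirichlet eigenfunction of $M$, and write $\lambda=\lambda(M)$. The function $\varphi=-2\log\phi$ is convex by the theorem of Brascamp and Lieb \cite[Theorem 6.1]{BL}. Put $\omega=\frac12\dbar\varphi$. On horizontal $(0,q)$-forms,
\[\mathcal L_\varphi(u)=\tfrac14(\Delta\varphi)|u|^2=2\big(\lambda/4+|\omega|^2\big)|u|^2.\]
Hence, for horizontal $f$ and $v$,
\[|f+\omega\wedge v|_\varphi^2\leq\frac{(|f|+|\omega||v|)^2}{2(\lambda/4+|\omega|^2)}\leq\frac2\lambda|f|^2+\frac12|v|^2.\]
Lemma \ref{LemSolve} gives $\gamma_q(D,q)\leq4/\lambda\leq4/\Lambda_q$. When $q=n-1$ we have $k=0$, and i.\ supplies the reverse inequality.

To prove iii., apply Lemma \ref{LemHalfPlane} to a ball $M\subset b\D$. By scaling we may assume that $M$ is the unit ball of $\C^q$. If $q=q_\D$ then $d=q$, so \eqref{EqThin} holds in both cases. By \eqref{EqSlices}, the function $(1-|x|)^{2k}K(x)$ is nonincreasing along rays from $0$. For $0<\ep<1$ put
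\[r_\pm=\frac{1\pm\ep}2,\qquad A=\frac{4n}{(1-\ep)^2},\qquad t=\frac{2n}{1-\ep}.\]
Let $\phi$ be the continuous radial function that equals $1$ for $|x|\leq1/2$, vanishes for $|x|\geq r_+$, and is affine in $|x|$ in between. For $\xi\in\C^q$ define
\[W_\xi(x)=\e^{-2A|x|^2+2\re\langle x,\xi\rangle}K(x),\qquad Z(\xi)=\int\phi^2W_\xi.\]
For $r_-\leq r\leq r_+$ we have
\[\frac{2q-1}r+\frac{2k}{1-r}+2t\leq\frac{8n}{1-\ep}\leq4Ar.\]
So if $|\xi|\leq t$, then $|x|^{2q-1}W_\xi$ is nonincreasing along rays in this range. The integral of $W_\xi$ over $\{1/2<|x|<r_+\}$ is therefore at most its integral over $\{r_-<|x|<1/2\}$. Since $|\dbar\phi|\leq1/\ep$, we obtain
\[\int|\dbar\phi|^2W_\xi\leq Z(\xi)/\ep^2.\]

Let $y(\xi)$ be the barycenter of the probability density $\phi^2W_\xi/Z(\xi)$, and let $V(\xi)$ be the mean of $|x-y(\xi)|^2$. Then $\nabla\log Z=2y$, $|y|\leq r_+$, and $\Delta\log Z=4V$. By the divergence theorem, the average of $V$ over $\{|\xi|<t\}$ is at most $qr_+/t$. Fix $\xi$ in this ball with $V(\xi)\leq qr_+/t$, and put $y=y(\xi)$ and
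\[\chi(x)=\phi(x)\exp\big(-A|x-y|^2+\langle x,\xi-2Ay\rangle\big).\]
The term $\langle x,\xi-2Ay\rangle$ is holomorphic in $x$, and $|\chi|^2K$ is a constant multiple of $\phi^2W_\xi$. So \eqref{EqThin} and the triangle inequality give
\[\gamma^{-1/2}\leq\frac1\ep+A\sqrt{\frac{qr_+}t}\leq\frac1\ep+\frac{\sqrt{4qn}}{(1-\ep)^2}.\]
With $b=(4qn)^{1/4}$ and $\ep=1/(b+1)$, the right side equals $(b+1)(b+2)$, which is less than $(b+2)^2$. Theorem \ref{ThmExact} now gives iii.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExample}]
The function $h$ is $C^2$, concave, and strictly decreasing in $|x|$. A direct computation gives $\Delta(-\log h)\geq8q$. The function $s^{\beta+2}t^{-\beta}$ has positive definite Hessian for $s,t>0$, increases in $s$, and decreases in $t$. Hence
\[G=\{|x|<1,\ \re z_n>|w|^{\beta+2}h(x)^{-\beta}\}\]
is convex, and so is $\D_\beta$. The domain $G$ contains no complex line.

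Consider a nonconstant affine disc in $bG\cap\{|x|<1\}$. The function $|w|^{\beta+2}h(x)^{-\beta}$ is real affine on it. If $w\not\equiv0$, strict convexity forces $|w|$ and $|x|$ to be constant on a smaller disc. Then $w$, $x$, and $z_n$ are constant, a contradiction. So $w=0$ and $z_n$ is an imaginary constant on the disc. No affine disc in the closed unit ball is centered on the unit sphere. This proves the statement about varieties.

Next we identify the boundary models $(D,q)$ of $\D_\beta$. By Lemma \ref{LemModels}, $p=(x_0,0,iy)$ lies in some $M_y$. Define $\ep_j\to0$ by $\ep_j^{\beta+2}=\re a_{j,n}$, and let
\[L_j(x,w,z_n)=\big(x,\ w/\ep_j,\ (z_n-i\im a_{j,n})/\ep_j^{\beta+2}\big).\]
Each $L_j$ preserves $G$. The domains $L_j(\D_\beta)$ converge to $G^y=G\cap\{|x|^2<1-y^2\}$. The points $L_j(a_j)\in G$ have last coordinate $1$, so they are bounded. The affine maps $B_j=L_jT_j$ send a fixed ball about $0$ into $G$. They too are bounded, because $G$ contains no complex line.

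Let $B$ be a limit of a subsequence. Then $B(D)\subset\overline{G^y}$. By Lemma \ref{LemModels}, the $x$-component of $B$ is $x_0$ plus a unitary image of $z'$. So $B(0)$ is the center of a nonconstant disc in $\overline G$. Since its last coordinate is $1$, the preceding paragraph shows that $B(0)\notin bG$. Hence $B(0)\in G^y$, and $B_j^{-1}$ maps a fixed ball about $B_j(0)$ into $D_j$. As $\delta_{D_j}(0,\xi)\leq C/|\xi|$, the maps $B_j^{-1}$ are bounded. Therefore $B$ is invertible, $B(D)=G^y$, and
\[\gamma_q(D,q)=\gamma_q(G^y,q).\]

We now estimate this constant. Put $\theta=\beta/(\beta+2)$. The slice $G_x$ is obtained from the slice $G_0$ by multiplying $w$ by $h(x)^\theta$. Choose an orthonormal basis of the Bergman space of $G_0$ whose elements are homogeneous polynomials in $w$, with coefficients holomorphic in $z_n\in\HH$. It is also an orthogonal basis for $G_x$. An element of degree $m$ has squared norm $\e^{-\Phi(x)}$ there, where
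\[\Phi=-2\theta(m+k)\log h,\qquad\tfrac14\Delta\Phi\geq4q\kappa.\]
The coefficient of a closed horizontal $(0,q)$-form is holomorphic on almost every slice. Expanding it in this basis reduces the problem to scalar equations $\sum\partial v_l/\partial\xb_l=f$ in $L^2(M_y,\e^{-\Phi})$. By the Hahn--Banach theorem, $\gamma_q(G^y,q)\leq1/\mu$ provided that, for each of these $\Phi$,
\[\mu\int|\chi|^2\e^\Phi\leq\int|\dbar\chi|^2\e^\Phi\qquad\text{for all }\chi\in C_c^\infty(M_y).\]
Put $\psi=\chi\e^{\Phi/2}$, $\alpha=\dbar\psi-\frac12\psi\dbar\Phi$, and $\alpha'=\partial\psi+\frac12\psi\partial\Phi$. The right side above is $\|\alpha\|^2$. Integration by parts gives
\[\|\alpha\|^2-\|\alpha'\|^2=\tfrac14\int(\Delta\Phi)|\psi|^2\geq4q\kappa\|\psi\|^2,\]
so $\mu=4q\kappa$ is admissible. Also $\dbar|\psi|^2=\overline\psi\alpha+\psi\overline{\alpha'}$, so that $|\nabla|\psi||\leq|\alpha|+|\alpha'|$. Hence
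\[\Lambda_q\|\psi\|^2\leq2\|\alpha\|^2+2\|\alpha'\|^2\leq4\|\alpha\|^2-8q\kappa\|\psi\|^2,\]
and $\mu=\Lambda_q/4+2q\kappa$ is admissible as well. Theorem \ref{ThmExact} gives the stated bound for $\|N_q\|_e$.

Finally, a translate of $G$ is a boundary model with $d=q$: take $a_j=(0,0,\ep_j^{\beta+2})$ and $T_j'=L_j^{-1}$ for any $\ep_j\to0$. The domain $G$ satisfies \eqref{EqShape} with $M$ the unit ball, and $K=K(0)h^{-2\kappa}$. Apply \eqref{EqThin} with a fixed real $\chi$ and let $\beta\to0$. This gives $\liminf\|N_q\|_e\geq4\|\chi\|^2/\|\nabla\chi\|^2$. Taking the supremum over $\chi$ and using the upper bound, we conclude that $\|N_q\|_e\to4/\Lambda_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Berger} F. Berger, \emph{Essential spectra of tensor product Hilbert complexes and the $\dbar$-Neumann problem on product manifolds}, J. Funct. Anal. \textbf{271} (2016), 1434--1461.

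\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{CS} \v{Z}. \v{C}u\v{c}kovi\'c and S. \c{S}ahuto\u{g}lu, \emph{Essential norm estimates for the $\dbar$-Neumann operator on convex domains and worm domains}, Indiana Univ. Math. J. \textbf{67} (2018), 267--292. Numbering follows arXiv:1509.02606.

\bibitem{Demailly} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

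\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. (2) \textbf{118} (1983), 593--618.

\bibitem{Frankel} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. \textbf{163} (1989), 109--149.

\bibitem{Fu} S. Fu, \emph{Spectrum of the $\dbar$-Neumann Laplacian on polydiscs}, Proc. Amer. Math. Soc. \textbf{135} (2007), 725--730.

\bibitem{FS98} S. Fu and E. J. Straube, \emph{Compactness of the $\dbar$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159} (1998), 629--641.

\bibitem{FS01} S. Fu and E. J. Straube, \emph{Compactness in the $\dbar$-Neumann problem}, Complex analysis and geometry (Columbus, OH, 1999), de Gruyter, 2001, 141--160.

\bibitem{Hagger} R. Hagger, \emph{Limit operators, compactness and essential spectra on bounded symmetric domains}, arXiv:1801.08442.

\bibitem{Hersch} J. Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. \textbf{11} (1960), 387--413.

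\bibitem{NN} Yu. Nesterov and A. Nemirovskii, \emph{Interior-point polynomial algorithms in convex programming}, SIAM, 1994.

\bibitem{Savo} A. Savo, \emph{Hodge--Laplace eigenvalues of convex bodies}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1789--1804.

\bibitem{Straube} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev theory of the $\dbar$-Neumann problem}, European Mathematical Society, 2010.

\bibitem{Suarez} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$}, Indiana Univ. Math. J. \textbf{56} (2007), 2185--2232.

\bibitem{WYZ} Q. Wang, Y. Yuan, and X. Zhang, \emph{Analytic discs and compactness of the $\dbar$-Neumann operator}, arXiv:2609.01561.

\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\bibitem{Zimmer} A. Zimmer, \emph{Compactness of the $\dbar$-Neumann problem on domains with bounded intrinsic geometry}, J. Funct. Anal. \textbf{281} (2021), 108992.

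\end{thebibliography}
\end{document}
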